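\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{hyperref}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ft}{F_{\mathrm{tr}}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
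\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Functoriality of traces without the K\"unneth hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ponto and Shulman proved that traces in bicategories are respected by lax
  functors, and by transformations between them, under hypotheses of K\"unneth
  type.  We replace their preservation of duals by a weaker condition, imposed
  on one functor only, and show that this condition is necessary if the
  conclusion is to hold for every shadow.  It usually fails for homology over
  group rings.  Nevertheless, we prove that on any finite complex, with any
  fundamental group, the Reidemeister trace of a self-map is determined by its
  effect on the fundamental group and on the rational homology of the universal
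  cover.  The main step is that a nilpotent matrix over the group ring of an
  arbitrary group, in characteristic zero, has Hattori-Stallings trace zero.
  This rests on a geometric argument which we give in an appendix.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper asks how far the functoriality of bicategorical traces extends.  We
first recall why one cares.  The fixed point index of a map is a trace,
rational homology is a symmetric monoidal functor, and such functors preserve
traces.  This is the proof of the Lefschetz fixed point theorem given by Dold
and Puppe~\cite{dp}.  It shows in particular that the index depends only on
what the map does to homology.

The Reidemeister trace is a finer invariant, which records the index of each
fixed point class separately.  Ponto~\cite{ponto} identified it as a trace in a
\emph{bicategory with a shadow}.  The main results of Ponto and
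Shulman~\cite{ps}, building on~\cite{ponto}, say that such traces are respected
by lax shadow functors (\emph{functoriality}, \cite[Proposition~8.3]{ps}) and
by suitable transformations (\emph{2-functoriality}, \cite[Theorem~9.4]{ps}).
Both results assume that each functor involved \emph{preserves the dual} of the
1-cell $M$ in question.  For homology this is a K\"unneth condition, which
forces $H_*(M)$ to be projective.  The homology of a universal cover is seldom
projective over the group ring, and for that reason the passage from the
Reidemeister trace to homology is raised, but not carried out,
in~\cite[Example~8.6]{ps}.

Later work has supplied coherence theorems for lax shadow functors~\cite{mp}, a
universal shadow~\cite{hr}, and a parallel functoriality theorem for
cotraces~\cite{barhite}.  As far as we know, the hypotheses of the two results
above have stayed as they were.  We improve on them in three steps.
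\begin{enumerate}
\item Preservation of the dual can be replaced by the existence of what we call
  a \emph{model}, which does not ask any structure map of the functor to be
  invertible.  For 2-functoriality only the source of the transformation needs
  a model (Theorems~\ref{thm:funct} and~\ref{thm:2funct}).
\item This is the exact limit of the general theory.  If either conclusion
  holds for all shadows, even just for the identity 2-cell of $M$, then there
  is a model (Theorem~\ref{thm:converse}).
\item For the Reidemeister trace one can go past this limit, and drop
  projectivity altogether.  Two self-maps of a finite complex which agree on
  $\pi_1$ and on the rational homology of the universal cover have the same
  Reidemeister trace, and hence the same Nielsen number
  (Theorem~\ref{thm:homology} and Corollary~\ref{cor:reidemeister}).  Nothing
  is assumed about the group, its endomorphism, or the homology modules.
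\end{enumerate}

The third step is the main one, and by the second it cannot be formal.  It
comes down to the following statement (Theorem~\ref{thm:nil}): \emph{for every
group $G$ and every field $k$ of characteristic zero, a nilpotent matrix over
$kG$ has Hattori-Stallings trace zero.}

This trace has one coefficient for each conjugacy class of $G$.  The classical
method of studying it is to reduce modulo a prime $p$ and take $p$th powers;
see~\cite[Chapter~2]{passman} and~\cite{bass}.  That disposes of the
coefficient at the identity, but it cannot separate two classes whose $p$th
powers are conjugate.  The full statement is known for groups satisfying the
fibered Farrell-Jones conjecture, which implies $NK_1(kG)=0$; see~\cite{blr}.
We have not found it in the literature for arbitrary groups.

Its closest relative is the Bass trace conjecture, which concerns idempotent
matrices, and a proof of which for all groups has recently been
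announced~\cite{openai}.  We do not use that result and do not know how to
deduce ours from it.  Our broad plan is to turn a nonzero trace into
high-dimensional chains built from boundedly many group elements, and then to
rule these out geometrically.  We associate this plan with the work on the Bass
conjecture, and claim no priority for it.  The symmetry of loops under finite
cyclic groups, which we also use, was brought to bear on that conjecture by
Berrick and Hesselholt~\cite{bh}.  Other borrowed ideas are credited where they
appear.

We fix notation in \S\ref{sec:shadows}.  Functoriality and 2-functoriality are
proved in \S\ref{sec:funct}, and their converse in \S\ref{sec:converse}.  In
\S\ref{sec:homology} we deduce the results on homology from the theorem on
nilpotent matrices, and give examples marking their limits.  That theorem is
proved in \S\ref{sec:nil}, apart from one geometric proposition, to which
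Appendix~\ref{sec:compress} is devoted.  A reader interested only in group
rings or fixed points can begin with \S\ref{sec:homology}.

\section{Shadows and traces}
\label{sec:shadows}

We follow the conventions of~\cite{ps}.  The composite of 1-cells
$M\colon R\hto S$ and $N\colon S\hto T$ is written $M\odot N$ or just $MN$, and
units are written $U_R$.  We suppress the associativity and unit isomorphisms
of a bicategory, and write $1$ for any identity 2-cell.  A 1-cell $M$ is
\textbf{right dualizable} if there are a 1-cell $M^*$ and 2-cells
$\eta\colon U_R\to MM^*$ and $\ep\colon M^*M\to U_S$ satisfying the triangle
identities.

A \textbf{shadow} on a bicategory $\sB$ is a family of functors $\sh{-}$ from
the categories $\sB(R,R)$ to a fixed category, with natural isomorphisms
$\theta_{M,N}\colon\sh{MN}\to\sh{NM}$ such that
$\theta_{MN,P}=\theta_{N,PM}\circ\theta_{M,NP}$ and
$\theta_{M,U}=\theta_{U,M}=1$.  If $M$ is right dualizable, the \textbf{trace}
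of $f\colon QM\to MP$ is
\[\tr(f)\colon \sh{Q}\xrightarrow{\sh{1\odot\eta}}\sh{QMM^*}
  \xrightarrow{\sh{f\odot1}}\sh{MPM^*}\xrightarrow{\theta}\sh{M^*MP}
  \xrightarrow{\sh{\ep\odot1}}\sh{P}.\]
The \textbf{Euler characteristic} of $M$ is $\chi(M)=\tr(\id_M)$.  We use the
following identities, which are Propositions 7.1, 7.2 and 7.5 of~\cite{ps}.  In
each, $M$ and $N$ are right dualizable.
\begin{itemize}
\item[(T1)] For $f\colon QM\to MP$, $g\colon Q'\to Q$ and $h\colon P\to P'$,
  \[\sh{h}\circ\tr(f)\circ\sh{g}=\tr\big((1\odot h)\circ f\circ(g\odot1)\big).\]
\item[(T2)] For $f\colon QM\to NP$ and $g\colon KN\to ML$,
  \[\theta\circ\tr\big((f\odot1)\circ(1\odot g)\big)
    =\tr\big((g\odot1)\circ(1\odot f)\big)\circ\theta.\]
\item[(T3)] For $f\colon QM\to MP$ and $g\colon PN\to NL$,
  \[\tr\big((1\odot g)\circ(f\odot1)\big)=\tr(g)\circ\tr(f).\]
\end{itemize}

A lax functor $F\colon\sB\to\sC$ has structure maps
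$\fc\colon F(M)F(N)\to F(MN)$ and $\fii_R\colon U_{FR}\to F(U_R)$.  It is
\textbf{normal} if every $\fii$ is invertible, and \textbf{strong} if every
$\fc$ is too.  It \textbf{preserves the dual} of $M\colon R\hto S$ if
$\fc_{M,M^*}$ and $\fii_S$ are invertible.  (In~\cite[Proposition~8.3]{ps} the
unit map is printed at $R$, but it is the one at $S$ that defines the
evaluation of $F(M)$.)  A \textbf{lax shadow functor} has in addition a functor
$\Ft$ between the targets of the shadows, and a natural map
$\phi\colon\sh{F(Q)}\to\Ft\sh{Q}$ such that
\begin{equation}\label{eq:shfr}
  \phi\circ\sh{\fc}\circ\theta=\Ft(\theta)\circ\phi\circ\sh{\fc}.
\end{equation}

Finally, an \textbf{oplax transformation} $\alpha\colon F\to G$ consists of
1-cells $\alpha_R\colon FR\hto GR$ and 2-cells
$\alpha_M\colon F(M)\alpha_S\to\alpha_RG(M)$, natural in $M$, such that
\begin{equation}\label{eq:oplax}
  \alpha_{MN}\circ(\fc\odot1)=(1\odot\fc)\circ(\alpha_M\odot1)\circ(1\odot\alpha_N),
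  \qquad \alpha_{U}\circ(\fii\odot1)=1\odot\fii.
\end{equation}
It is \textbf{conjunctional} if each $\alpha_R$ is right dualizable.  Then each
endo-1-cell $Q$ gives a map $\tr(\alpha_Q)\colon\sh{F(Q)}\to\sh{G(Q)}$.

\section{Functoriality and 2-functoriality of trace}
\label{sec:funct}

Throughout this section $F\colon\sB\to\sC$ is a lax functor and
$M\colon R\hto S$ is right dualizable.  Instead of asking $F(M)$ and $F(M^*)$
to be a dual pair, we ask that they receive a map from one.

\begin{defn}
  A \textbf{model} of $M$ along $F$ is a right dualizable 1-cell
  $X\colon FR\hto FS$ with 2-cells $x\colon X\to F(M)$ and
  $x'\colon X^*\to F(M^*)$ such that
  \begin{equation}\label{eq:model}
    \fc\circ(x\odot x')\circ\eta_X=F(\eta)\circ\fii,
    \qquad
    F(\ep)\circ\fc\circ(x'\odot x)=\fii\circ\ep_X .
  \end{equation}
\end{defn}

\begin{eg}\label{eg:models}
  If $F$ preserves the dual of $M$, then $F(M)$ is a model with $x$ and $x'$
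  identities, since~\eqref{eq:model} is then the definition of its coevaluation
  and evaluation.  For a different example, let $F$ be the forgetful functor
  from modules over a commutative ring $A$ to abelian groups.  A basis and its
  dual basis make $\bbZ^n$ a model of $A^n$, although $F(A^n)$ need not be
  dualizable.
\end{eg}

\begin{lem}\label{lem:invert}
  Let $X$ be a model of $M$ along $F$, let $\alpha\colon F\to G$ be an oplax
  transformation to any lax functor, and put
  $a=\alpha_M\circ(x\odot1)\colon X\alpha_S\to\alpha_RG(M)$.  Then
  \[(1\odot\fc)\circ(a\odot1)\colon X\alpha_SG(P)\to\alpha_RG(MP)\]
  is invertible for every 1-cell $P$ with source $S$.  In particular, if $G$ is
  normal then $a$ is invertible.
\end{lem}
\begin{proof}
  Put $a'=\alpha_{M^*}\circ(x'\odot1)\colon X^*\alpha_R\to\alpha_SG(M^*)$.  By
  naturality of $\alpha$ and~\eqref{eq:oplax}, the equations~\eqref{eq:model}
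  give
  \begin{align*}
    (1\odot\fc)\circ(a\odot1)\circ(1\odot a')\circ(\eta_X\odot1)
      &=1_{\alpha_R}\odot(G(\eta)\circ\fii),\\
    \big(1\odot(G(\ep)\circ\fc)\big)\circ(a'\odot1)\circ(1\odot a)
      &=\ep_X\odot1_{\alpha_S}\odot\fii .
  \end{align*}
  We claim that the inverse is
  \[\alpha_RG(MP)\xrightarrow{\eta_X}XX^*\alpha_RG(MP)
    \xrightarrow{a'}X\alpha_SG(M^*)G(MP)
    \xrightarrow{G(\ep\odot1)\circ\fc}X\alpha_SG(P).\]
  By the first equation and associativity of $\fc$, the resulting endomorphism
  of $\alpha_RG(MP)$ is obtained by applying $\alpha_RG(-\odot P)$ to
  $(1\odot\ep)\circ(\eta\odot1)=\id_M$.  By the second, the resulting
  endomorphism of $X\alpha_SG(P)$ is obtained by applying $-\odot\alpha_SG(P)$
  to $(1\odot\ep_X)\circ(\eta_X\odot1)=\id_X$.  For the last statement take
  $P=U_S$.
\end{proof}

Taking $\alpha$ to be the identity, we see that
\[\kappa_P=\fc\circ(x\odot1)\colon XF(P)\to F(MP)\]
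is always invertible.  So every $f\colon QM\to MP$ induces a 2-cell
\[f_X=\kappa_P^{-1}\circ F(f)\circ\fc\circ(1\odot x)\colon F(Q)X\to XF(P).\]

\begin{thm}[Functoriality]\label{thm:funct}
  If $F$ is a lax shadow functor and $X$ is a model of $M$ along $F$, then for
  every $f\colon QM\to MP$ we have
  \[\phi\circ\tr(f_X)=\Ft(\tr(f))\circ\phi.\]
\end{thm}
\begin{proof}
  Put $b=(f\odot1)\circ(1\odot\eta)$ and $b_X=(f_X\odot1)\circ(1\odot\eta_X)$.
  The two equations~\eqref{eq:model} give, respectively,
  \[\fc\circ(\kappa_P\odot x')\circ b_X=F(b),\qquad
    F(\ep\odot1)\circ\fc\circ(x'\odot\kappa_P)=\ep_X\odot1.\]
  Using naturality of $\theta$ and $\phi$, and then~\eqref{eq:shfr}, we obtain
  \begin{align*}
    \phi\circ\tr(f_X)
    &=\phi\circ\sh{F(\ep\odot1)\circ\fc\circ(x'\odot\kappa_P)}\circ\theta\circ\sh{b_X}\\
    &=\Ft\sh{\ep\odot1}\circ\phi\circ\sh{\fc}\circ\theta\circ\sh{(\kappa_P\odot x')\circ b_X}\\
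    &=\Ft\big(\sh{\ep\odot1}\circ\theta\big)\circ\phi\circ\sh{F(b)}
     =\Ft(\tr(f))\circ\phi.\qedhere
  \end{align*}
\end{proof}

In the next theorem we assume about $G$ only what is needed for the right-hand
side to be defined.

\begin{thm}[2-functoriality]\label{thm:2funct}
  Let $\sC$ have a shadow, let $\alpha\colon F\to G$ be conjunctional, and let
  $X$ be a model of $M$ along $F$.  Let $f\colon QM\to MP$, and suppose that
  $G(M)$ is right dualizable and $\fc\colon G(M)G(P)\to G(MP)$ is invertible.
  Then
  \[\tr(\alpha_P)\circ\tr(f_X)=\tr\big(\fc^{-1}\circ G(f)\circ\fc\big)\circ\tr(\alpha_Q).\]
\end{thm}
\begin{proof}
  Write $g=\fc^{-1}\circ G(f)\circ\fc$.  By (T3), the two sides are the traces
  of
  \begin{align*}
    f_1&=(1\odot\alpha_P)\circ(f_X\odot1)\colon F(Q)\,X\alpha_S\to X\alpha_S\,G(P),\\
    f_2&=(1\odot g)\circ(\alpha_Q\odot1)\colon F(Q)\,\alpha_RG(M)\to\alpha_RG(M)\,G(P).
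  \end{align*}
  We have $(a\odot1)\circ f_1=f_2\circ(1\odot a)$.  Indeed, after composing
  with the isomorphism $1\odot\fc$, naturality of $\alpha$ and~\eqref{eq:oplax}
  turn both sides into
  \[\alpha_{MP}\circ\big((F(f)\circ\fc\circ(1\odot x))\odot1\big).\]
  By Lemma~\ref{lem:invert}, $a\odot1_{G(P)}$ is invertible.  Setting
  $v=(a\odot1)^{-1}\circ f_2$, we get $f_1=v\circ(1\odot a)$ and
  $f_2=(a\odot1)\circ v$.  These have the same trace by (T2).
\end{proof}

\begin{rmk}
  With $X=F(M)$ we recover the trace formulas of Proposition~8.3 and
  Theorem~9.4 of~\cite{ps}.  We also see that the assumption made there that
  $\fc_{M,P}$ be invertible for $F$ is automatic, and that $G$ need not
  preserve the dual of $M$.
\end{rmk}

\section{A converse}
\label{sec:converse}

To show that models are necessary, we need a shadow whose Euler characteristics
lose very little information.

\begin{eg}\label{eg:cat}
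  Let $\Cat$ be the 2-category of small categories, with $N\odot L=L\circ N$,
  so that right duals are right adjoints.  For an endofunctor $P$, let $\sh{P}$
  be the set of morphisms $Z\to P(Z)$, for all objects $Z$, modulo the
  equivalence relation generated by
  \[s\circ r\sim P(r)\circ s\qquad(r\colon Z\to Z',\quad s\colon Z'\to P(Z)).\]
  Define $\theta$ by sending the class of $e\colon Z\to L(N(Z))$ to that of
  $N(e)$.  The relation makes $\theta$ natural, and it gives $e\sim P(e)$,
  which is the only shadow axiom that is not immediate.  (This is the usual
  shadow on profunctors, restricted to functors.)  If $N$ has a right adjoint,
  a triangle identity gives
  \[\chi(N)[\id_Z]=[\id_{N(Z)}].\]

  Moreover, $[\id_Z]=[\id_{Z'}]$ implies $Z\cong Z'$.  To see this, follow
  Williams~\cite{williams} and call endomorphisms $e$ and $e'$ \emph{shift
  equivalent} if there are $r$, $s$ and $n\ge1$ with $re=e'r$, $se'=es$,
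  $sr=e^n$ and $rs=(e')^n$.  This is an equivalence relation which relates $sr$
  to $rs$, and a shift equivalence between identities is an isomorphism.
\end{eg}

\begin{thm}\label{thm:converse}
  Let $F\colon\sB\to\sC$ be a lax functor between small bicategories, and let
  $M\colon R\hto S$ and $X\colon FR\hto FS$ be right dualizable.  The following
  are equivalent.
  \begin{enumerate}
  \item $X$ can be made a model of $M$ along $F$.
  \item For all shadows on $\sB$ and $\sC$, and every way of making $F$ a lax
    shadow functor,
    $\phi\circ\sh{\fii}\circ\chi(X)=\Ft(\chi(M))\circ\phi\circ\sh{\fii}$.
  \item For every bicategory $\sD$ with a shadow, all strong functors
    $J\colon\sC\to\sD$ and $G\colon\sB\to\sD$, and every conjunctional
    $\alpha\colon JF\to G$, we have
    $\chi(\alpha_S)\circ\chi(JX)=\chi(GM)\circ\chi(\alpha_R)$.
  \end{enumerate}
  If $F$ is normal, they hold if and only if $F$ preserves the dual of $M$ and
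  $X\cong F(M)$.
\end{thm}
\begin{proof}
  Assume (i).  For $f=\id_M$ we have $f_X\circ(\fii\odot1)=1\odot\fii$, since
  $\kappa_U$ takes both sides to $x$.  So (ii) follows from
  Theorem~\ref{thm:funct} and (T1).

  Assume (ii), and take data as in (iii).  Give $\sB$ the shadow $\sh{G(-)}$
  and $\sC$ the shadow $\sh{J(-)}$.  Let $\Ft$ be the identity and
  $\phi_Q=\tr(\alpha_Q)$, which is natural by (T1).  By~\eqref{eq:oplax} and
  (T1),
  \[\phi_{NL}\circ\sh{\fc}=\sh{\fc}\circ\tr\big((\alpha_N\odot1)\circ(1\odot\alpha_L)\big),
    \qquad \phi_{U_T}\circ\sh{\fii}=\sh{\fii}\circ\chi(\alpha_T).\]
  The first equation and (T2) give~\eqref{eq:shfr}.  The second turns (ii) into
  (iii).

  Assume (iii).  We apply it to a representable form of Street's
  Eilenberg-Moore construction for lax functors~\cite{street}.  Let $\sD=\Cat$
  and $J=\sC(FR,-)$.  For an object $T$ of $\sB$, let $G(T)$ be the category of
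  \emph{modules}.  A module is a family of functors
  $\Phi\colon\sB(T,T')\to\sC(FR,FT')$, one for each $T'$, with a natural,
  associative and unital action $\Phi(N)F(L)\to\Phi(NL)$.  A 1-cell $N$ acts by
  $\Phi\mapsto\Phi(N\odot-)$, and this makes $G$ a strong functor.  Define
  $\alpha_T(Z)=Z\odot F(-)$.  This functor has the right adjoint
  $\Phi\mapsto\Phi(U_T)$, and the maps
  $1\odot\fc\colon ZF(N)F(-)\to ZF(N\odot-)$ make $\alpha$ a conjunctional
  transformation.

  Evaluate (iii) on the class of the identity of $U_{FR}$.  By
  Example~\ref{eg:cat} there is an isomorphism of modules
  $\kappa\colon XF(-)\to F(M\odot-)$.  By adjunction,
  $\kappa=\fc\circ(x\odot1)$ for some $x\colon X\to F(M)$.  By duality there is
  a unique $x'\colon X^*\to F(M^*)$ with
  \[(1\odot x')\circ\eta_X=\kappa_{M^*}^{-1}\circ F(\eta)\circ\fii,\]
  and this is the first equation of~\eqref{eq:model}.  The second is an
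  equation between maps $X^*X\to F(U_S)$.  Transpose both sides to maps
  $X\to XF(U_S)$ and compose with the isomorphism $\kappa_U$.  The right side
  becomes $x$.  The left side becomes
  $F(1\odot\ep)\circ\fc\circ\big((F(\eta)\circ\fii)\odot x\big)$, which is $x$
  by a triangle identity.  This proves (i).

  Finally, if $F$ is normal and $X$ is a model, then
  $x=\kappa_U\circ(1\odot\fii)$ is invertible, and hence so is
  $\fc_{M,M^*}=\kappa_{M^*}\circ(x^{-1}\odot1)$.  The reverse implication is
  Example~\ref{eg:models}.
\end{proof}

\section{Traces and homology}
\label{sec:homology}

Homology is a normal lax functor from complexes of bimodules to graded
bimodules.  By Theorem~\ref{thm:converse}, a complex can have a model along it
only if its homology is finitely generated and projective.  To go further we
must use something about the particular shadow.

The shadow of a group ring $kG$ is $\sh{kG}=kG/[kG,kG]$, the vector space on
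the conjugacy classes of $G$.  The \textbf{Hattori-Stallings trace} of a square
matrix over $kG$ is the class of the sum of its diagonal entries.  The
following theorem is proved in \S\ref{sec:nil}.

\begin{thm}\label{thm:nil}
  Let $G$ be any group and $k$ a field of characteristic zero.  Every nilpotent
  matrix over $kG$ has Hattori-Stallings trace zero.
\end{thm}

Now let $\psi$ be an endomorphism of a group $\pi$, put $\Lambda=k\pi$, and let
$\Lambda_\psi$ be $\Lambda$ with its right action twisted by $\psi$.  Its
shadow $\sh{\Lambda_\psi}$ is the vector space on the classes of $\pi$ under
the relation generated by $gh\sim h\psi(g)$.  Let $C$ be a bounded complex of
finitely generated projective right $\Lambda$-modules.  A 2-cell
$f\colon C\to C\odot\Lambda_\psi$ is a chain map which is
\emph{$\psi$-equivariant}, meaning $f(cr)=f(c)\psi(r)$.  If
$(e_{nj},e^*_{nj})_j$ is a dual basis of $C_n$, its trace is
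\[\tr(f)=\sum_{n,j}(-1)^n\,e^*_{nj}(f(e_{nj}))\in\sh{\Lambda_\psi}.\]

\begin{thm}\label{thm:homology}
  Let $k$ have characteristic zero, and let $\pi$, $\psi$ and $C$ be arbitrary
  as above.  If $f\colon C\to C$ is $\psi$-equivariant and $H_*(f)$ is
  nilpotent, then $\tr(f)=0$.  Consequently, the trace of a $\psi$-equivariant
  endomorphism of $C$ depends only on the map it induces on $H_*(C)$.
\end{thm}
\begin{proof}
  The second statement follows by applying the first to a difference.

  We first recall why a power of $f$ is null-homotopic; the argument is
  Kelly's~\cite{kelly}.  Say $C$ lies in degrees $0,\dots,\ell-1$, and let
  $C\to C^1\to\dots\to C^\ell$ be $\Lambda$-linear chain maps which vanish on
  homology.  Suppose the composite into $C^j$ is homotopic to a map which
  vanishes in degrees below $j$.  That map takes $C_j$ to cycles, which become
  boundaries in $C^{j+1}$.  As $C_j$ is projective, a further homotopy makes
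  the composite into $C^{j+1}$ vanish in degree $j$ too.  By induction the
  whole composite is null-homotopic.  Apply this to a power of $f$ that
  vanishes on homology, taking each $C^j$ to be $C$ with a twisted action.  We
  find that some $f^n$ has a $\psi^n$-equivariant null-homotopy.

  Next we remove the twisting.  Let $\pi_\infty$ be the colimit of
  $\pi\xrightarrow{\psi}\pi\xrightarrow{\psi}\cdots$, on which $\psi$ is an
  automorphism.  Let $G=\pi_\infty\rtimes\langle t\rangle$ with
  $tgt^{-1}=\psi(g)$, and put $A=kG$.  The map $\sh{\Lambda_\psi}\to\sh{A}$
  given by $[g]\mapsto[gt]$ is injective.  Indeed, if $ht^j$ conjugates $gt$ to
  $g't$, then $g'=h\psi^j(g)\psi(h)^{-1}$ in $\pi_\infty$.  For large $i$ this
  gives an equation $\psi^i(g')=h'\psi^{i+j}(g)\psi(h')^{-1}$ in $\pi$.  Since
  every element of $\pi$ is equivalent to its image under $\psi$, we get
  $g\sim g'$.

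  On $D=C\otimes_\Lambda A$ define the $A$-linear chain map
  $\hat f(c\otimes b)=f(c)\otimes tb$.  Its trace is the image of $\tr(f)$.
  The null-homotopy of $f^n$ extends in the same way, with $t^n$ in place of
  $t$, to one of $\hat f^n$.  It remains to show that $\tr(\hat f)=0$.  By
  adding summands on which both $\hat f$ and the differential vanish, we may
  assume that $D$ is free and choose bases.

  The endomorphism $1-u\hat f$ of $D[u]$ has the homotopy inverse
  $\sum_{j<n}u^j\hat f^j$.  So it has a Whitehead torsion $\tau$ in
  $K_1(A[u])/\{\pm1\}$.  Torsion commutes with change of rings, and for a chain
  isomorphism it is the alternating sum of the classes of the
  components~\cite[Chapter~III]{cohen}.  Hence $\tau$ reduces modulo $u^2$ to
  $\sum_j(-1)^j[1-u\hat f_j]$.  The formula
  \[V_0+uV_1\longmapsto-\tr(V_0^{-1}V_1)\]
  defines a homomorphism $K_1(A[u]/u^2)\to\sh{A}$ which kills $K_1(A)$, and it
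  takes this reduction to $\tr(\hat f)$.  On the other hand, Higman's
  trick~\cite[III.3.5.1]{weibel} says that, modulo $K_1(A)$, every element of
  $K_1(A[u])$ has the form $[1-ux]$ with $x$ a nilpotent matrix over $A$.  Thus
  $\tr(\hat f)=\tr(x)$ for some such $x$, and this is zero by
  Theorem~\ref{thm:nil}.
\end{proof}

We can restate this in the bicategory of rings and derived categories of
bimodules, whose shadow is Hochschild homology~\cite[\S6]{ps}.  The structure
map $\fc\colon H_*(M)\odot\Lambda_\psi\to H_*(M\odot\Lambda_\psi)$ is always
invertible.  So the 2-cell appearing in~\cite[Proposition~8.3]{ps} exists even
when $H_*(M)$ has no dual, and it still determines the trace.

\begin{cor}\label{cor:bicat}
  Let $\Lambda$ and $\psi$ be as in Theorem~\ref{thm:homology}, let $R$ be a
  ring flat over $\bbZ$, and let $Q$ be an $R$-$R$-bimodule.  Fix a right
  dualizable complex $M\colon R\hto\Lambda$.  Then for
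  $f\colon Q\odot M\to M\odot\Lambda_\psi$, the map $H_0(\tr(f))$ depends only
  on $\fc^{-1}\circ H_*(f)\circ\fc$.
\end{cor}
\begin{proof}
  Let $V$ be $R$ regarded as a 1-cell $\bbZ\hto R$.  An element $q\in Q$ gives
  a 2-cell $V\to VQ$, namely $r\mapsto qr$, whose trace is $[q]$.  By (T3), the
  value of $H_0(\tr(f))$ on $[q]$ is the trace of
  $VM\to VQM\to VM\Lambda_\psi$.  On homology this map is
  $m\mapsto H_*(f)(\fc(q\otimes m))$.  As $VM$ is dualizable, it is
  quasi-isomorphic to a complex to which Theorem~\ref{thm:homology} applies.
\end{proof}

\begin{cor}\label{cor:reidemeister}
  Let $f$ and $g$ be self-maps of a finite connected CW complex $X$, with lifts
  $\tilde f$ and $\tilde g$ to the universal cover which are equivariant for
  the same endomorphism $\psi$ of $\pi_1(X)$.  If $\tilde f$ and $\tilde g$
  induce the same map on $H_*(\tilde X;\bbQ)$, or more generally maps whose
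  difference is nilpotent, then $f$ and $g$ have the same Reidemeister trace
  and the same Nielsen number.
\end{cor}
\begin{proof}
  After cellular approximation, the Reidemeister trace of $f$ is the trace of
  $\tilde f$ on the cellular chains of $\tilde X$; see~\cite{husseini}
  or~\cite[Example~8.6]{ps}.  It lies in a free abelian group, so it may be
  computed rationally, and Theorem~\ref{thm:homology} applies.  The Nielsen
  number is the number of its nonzero coefficients.
\end{proof}

The next two examples show that several natural strengthenings are false.

\begin{eg}
  Let $A=k[\epsilon]/\epsilon^2$, and consider the complex
  $A\xrightarrow{\epsilon}A$ in degrees $1$ and $0$.  The endomorphism which is
  $\epsilon$ in degree $0$ and zero in degree $1$ vanishes on homology, but its
  trace is $\epsilon$.  So we cannot allow arbitrary algebras in place of group
  rings.  Nor can we allow all characteristics, since $A\cong k[\bbZ/2]$ in
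  characteristic $2$.

  We also cannot replace $\Lambda_\psi$ by an arbitrary bimodule $P$.  Take
  $\Lambda=k[t^{\pm1}]$, $C=(\Lambda\xrightarrow{t-1}\Lambda)$ and $P=k$.  The
  map $C\to C\odot P$ which is the augmentation in degree $1$ and zero in
  degree $0$ vanishes on homology, and its trace is $-1$.
\end{eg}

\begin{eg}
  The complex has to be fixed: no formula in terms of the abstract homology
  modules can exist.  Let $\pi$ be the product of two free groups of rank $2$,
  and let
  \[K=\langle a,b,a',b'\mid a^nba^{-n}=(a')^nb'(a')^{-n},\ n\in\bbZ\rangle\]
  be the double of a free group along the normal closure of $b$.  The map that
  folds the two factors together and the map that kills $b$ jointly embed $K$
  in $\pi$.  The presentation comes from an amalgam of free groups along a free
  subgroup, so it is aspherical.  Hence the map $(\bbQ K)^4\to\bbQ K$ given by
  $a-1$, $b-1$, $a'-1$, $b'-1$ has free kernel of countably infinite rank, and
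  the same is true over $\bbQ\pi$.

  Let $X_0$ be a product of two figure eights.  Form $X$ by attaching four
  $4$-cells to $X_0\vee S^3$ along these four elements of $\pi_3=\bbZ\pi$.
  Then $H_4(\tilde X;\bbQ)$ is free of infinite rank.  So the universal covers
  of $X$ and $X\vee S^4$ have isomorphic rational homology as graded
  $\pi$-modules.  But the Euler characteristics, and hence the Reidemeister
  traces of the identity maps, are different.
\end{eg}

\begin{rmk}
  We do not know whether Corollary~\ref{cor:bicat} holds with $\Lambda_\psi$
  replaced by any bimodule that is flat on the left, and we make no claim about
  Hochschild homology in positive degrees.
\end{rmk}

\section{Traces of nilpotent matrices}
\label{sec:nil}

We think of a square matrix $x$ over $kG$ as a finite directed graph.  Its
vertices index the rows, each edge $e$ has a \emph{label} $\lambda(e)\in G$ and
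a \emph{weight} $w(e)\in k$, and $x_{ij}$ is the sum of $w(e)\lambda(e)$ over
the edges from $i$ to $j$.  Labels and weights of walks are defined by
multiplication.  The trace of $x$ is the sum of $w(e)[\lambda(e)]$ over the
loops $e$.  The equation $x^N=0$ says that the walks of length $N$ with given
endpoints and given label have total weight zero.

\begin{prop}\label{prop:modp}
  For all integers $r,N\ge2$ there is an integer $p_0$ with the following
  property.  If $k$ is a field of characteristic $p>p_0$, $G$ is a group, and
  $x$ is a matrix over $kG$ given by a graph with at most $r$ edges and
  satisfying $x^N=0$, then $\tr(x)=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:nil} from Proposition~\ref{prop:modp}]
  Suppose some coefficient $c$ of $\tr(x)$ is nonzero.  Consider the subring of
  $k$ generated by the weights, $1/c$ and $1/p_0!$.  It is finitely generated,
  so its quotient by a maximal ideal is a finite field.  This field has
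  characteristic greater than $p_0$, and $c$ is nonzero in it, which is a
  contradiction.
\end{proof}

For the rest of the paper, fix data as in Proposition~\ref{prop:modp}, with
$p>30N$.  We may assume that the labels generate $G$.  Put
\[m=\lfloor p/(10N)\rfloor,\qquad d=4m+3,\qquad\text{so that}\quad p>2Nd.\]
The classical argument looks at closed walks of length $p$.  Those not fixed by
rotation cancel, and what remains of a loop $e$ is the class of $\lambda(e)^p$.
To remember its $p$th root $\lambda(e)$ as well, we make the closed walks the
vertices of a space, and keep track of stabilizers.

Fix $\gamma\in G$, let $\Gamma_0$ be its centralizer, and let
\[\Gamma=(\Gamma_0\times\bbZ)/\langle(\gamma,p)\rangle.\]
We write its elements as $[g,n]$.  It contains $\Gamma_0$ as a normal subgroup
with quotient $\bbZ/p$; let $\sigma$ be the generator $1$ of this quotient.
Let $Y$ be the set of sequences $y=(y_i,e_i)_{i\in\bbZ}$ in which $(e_i)$ is a
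walk in the graph, $y_i\in G$, and
\[e_{i+p}=e_i,\qquad y_{i+1}=y_i\lambda(e_i),\qquad y_{i+p}=\gamma y_i .\]
The group $\Gamma$ acts on $Y$ by $[g,n]\,y=(gy_{i-n},e_{i-n})_i$.  The
subgroup $\Gamma_0$ acts freely.  The quotient $Y/\Gamma_0$ is the set of
closed walks $(e_0,\dots,e_{p-1})$ whose label is conjugate to $\gamma$.  It
has at most $r^p$ elements, and $\sigma$ acts on it by rotation.

Among the walks of length $N$ with given endpoints and label, if there are any,
choose one as the \emph{normal form}.  For $j\in\bbZ/p$ define
$R_j\colon Y\to Y$ as follows.  For every $i\equiv j$, replace
$(e_i,\dots,e_{i+N-1})$ by its normal form, and change
$y_{i+1},\dots,y_{i+N-1}$ accordingly.  Call $I\subset\bbZ/p$
\textbf{separated} if its elements are at cyclic distance at least $N$ from
each other.  The operators $R_j$ for $j$ in a separated set act on disjoint
stretches of a walk, and so they commute.

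\begin{defn}
  The \textbf{complex of walks} $K$ has a cube $(y,I)\cong[0,1]^I$ for each
  $y\in Y$ and each separated $I$ with $|I|\le d$.  For $j\in I$, its face
  $t_j=0$ is $(y,I\setminus j)$ and its face $t_j=1$ is $(R_jy,I\setminus j)$.
\end{defn}

The element $[g,n]$ acts on $K$ by taking $(y,I)$ to $([g,n]y,I+n)$.  No
nonempty separated set is invariant under rotation, so cubes of positive
dimension have trivial stabilizers.  Thus $K$ is a $\Gamma$-CW complex with
vertex set $Y$ and finitely many orbits of cells.  The following is proved in
Appendix~\ref{sec:compress}; it does not use the weights.

\begin{prop}[Compression]\label{prop:compress}
  If $p$ exceeds a bound depending only on $r$ and $N$, there is a
  $\Gamma$-equivariant map from $K$ to a simplicial $\Gamma$-complex $B$ of
  dimension less than $d$, in which the stabilizer of each simplex fixes it
  pointwise and contains fewer than $p$ elements of $\Gamma_0$.
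\end{prop}

Nilpotence, on the other hand, produces chains in $K/\Gamma_0$ reaching up to
dimension $d$.  Let $A_*$ be the augmented chain complex, over $k$, of the
simplicial complex of separated sets.  We index it so that $A_n$ is spanned by
the oriented sets with $n$ elements.  The next lemma is a standard kind of
estimate for independence complexes; compare~\cite{meshulam}.

\begin{lem}\label{lem:acyclic}
  $H_n(A_*)=0$ for $0\le n<d$.
\end{lem}
\begin{proof}
  For a vertex $v$ of a simplicial complex $\Delta$ there is an exact sequence
  \[H_n(\Delta\setminus v)\to H_n(\Delta)\to H_{n-1}(\operatorname{link}v).\]
  Let $\Delta_\ell$ be the complex of subsets of $\{1,\dots,\ell\}$ whose
  elements differ by at least $N$.  We claim that, with our indexing,
  $H_n(\Delta_\ell)=0$ for $\ell>2Nn$.  This is clear for $n=0$.  For $n>0$,
  delete the vertices $2,\dots,N$ in turn.  Each link is some $\Delta_{\ell'}$
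  with $\ell'>\ell-2N$, and what is left is a cone on the vertex $1$.  The
  claim follows by induction.

  Now delete $N-1$ consecutive vertices from the complex of separated sets.
  Each link is $\Delta_{p-2N+1}$ and what is left is $\Delta_{p-N+1}$.  Since
  $p>2N(n+1)$, the claim applies to both.
\end{proof}

In the group ring $k[\bbZ/p]$, put $\nu_n=\sigma-1$ for odd $n$ and
$\nu_n=1+\sigma+\dots+\sigma^{p-1}$ for even $n$.  Then $\nu_n\nu_{n-1}=0$, and
on a free module $\ker\nu_n=\im\nu_{n-1}$.  Let $z\in C_0(K/\Gamma_0;k)$ be the
sum of all the closed walks in $Y/\Gamma_0$, each multiplied by its weight.  It
is invariant under $\sigma$.

\begin{lem}\label{lem:chains}
  There are cellular chains $c_n\in C_n(K/\Gamma_0;k)$, for $1\le n\le d$, with
  $\partial c_1=z$ and $\partial c_{n+1}=\nu_nc_n$ for $1\le n<d$.
\end{lem}
\begin{proof}
  For $n\le d$ we have $C_n(K/\Gamma_0;k)=k[Y/\Gamma_0]\otimes A_n$, with the
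  diagonal action of $\sigma$.  Orienting each edge from $t_j=1$ to $t_j=0$,
  the boundary is
  \[\partial\big(y\otimes[j_1,\dots,j_n]\big)
    =\sum_l(-1)^{l-1}(y-R_{j_l}y)\otimes[j_1,\dots,\widehat{j_l},\dots,j_n].\]
  Now $R_jz=0$ for every $j$.  Indeed, a nonempty fiber of $R_j$ on
  $Y/\Gamma_0$ is obtained by fixing the walk outside one stretch of length
  $N$, and letting that stretch range over all walks with given endpoints and
  label.  Its total weight is zero because $x^N=0$.  It follows that
  $a\mapsto z\otimes a$ is an equivariant chain map in degrees at most $d$.

  By Lemma~\ref{lem:acyclic} we can choose $a_1\in A_1$ with
  $\partial a_1=[\emptyset]$, and then successively $a_{n+1}$ with
  $\partial a_{n+1}=\nu_na_n$, since each $\nu_na_n$ is a cycle.  Put
  $c_n=z\otimes a_n$.
\end{proof}

We now compare the last lemma with Proposition~\ref{prop:compress} by the usual
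descent of Smith theory.

\begin{proof}[Proof of Proposition~\ref{prop:modp}]
  Take $K\to B$ as in Proposition~\ref{prop:compress}.  By equivariant cellular
  approximation we may assume that it is cellular.

  Call a simplex of $B$ \emph{special} if its stabilizer $H$ maps onto
  $\bbZ/p$.  Then $|H|=p\,|H\cap\Gamma_0|$, and the second factor is less than
  $p$.  So the subgroups of order $p$ in $H$ are its Sylow $p$-subgroups, and
  each maps isomorphically to $\bbZ/p$.  Hence the elements of order $p$ in $H$
  which lie over $\sigma$ form a single conjugacy class.  Write one of them as
  $[g,1]$, and let $\cl$ of the simplex be the conjugacy class of $g$ in $G$.
  This is well defined and constant on $\Gamma$-orbits.  A face of a special
  simplex has a stabilizer containing $H$, so it is special and has the same
  class.

  Let $C_*=C_*(B/\Gamma_0;k)$, with simplices oriented $\Gamma$-invariantly.
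  The special simplices give exactly the basis elements fixed by $\sigma$.
  They span a subcomplex $C'_*$, and $C_*/C'_*$ is free over $k[\bbZ/p]$.
  Extend $\cl$ to a linear map $C_0\to\sh{kG}$ which vanishes on the other
  vertices.  It kills $\partial C'_1$.  It also kills $\im\nu_0$, since it is
  invariant under $\sigma$ and $p=0$ in $k$.

  Let $b_0,b_1,\dots,b_d$ be the images of $z,c_1,\dots,c_d$ in $C_*$.  We
  claim that, in $C_*/C'_*$,
  \[b_n\in\im\nu_{n-1}+\im\partial\qquad(1\le n\le d).\]
  For $n=d$ this holds because $C_d=0$.  If $b_{n+1}=\nu_nb+\partial b'$, then
  $\nu_nb_n=\partial b_{n+1}=\nu_n\partial b$, so $b_n-\partial b$ lies in
  $\ker\nu_n=\im\nu_{n-1}$.  This proves the claim by downward induction.  The
  case $n=1$ shows that $b_0=\partial b_1$ lies in $\im\nu_0+\partial C'_1$.
  Hence $\cl(b_0)=0$.

  We can also compute $\cl(b_0)$ directly.  The closed walks not fixed by
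  $\sigma$ come in orbits of size $p$ and contribute nothing.  A fixed one
  repeats a single loop $e$, and has weight $w(e)^p$.  A lift $y\in Y$ of it is
  fixed by $[g,1]$, where $g=y_0\lambda(e)y_0^{-1}$.  This element has order
  $p$, because $g^p=\gamma$.  So the image of $y$ in $B$ is special, with class
  $[\lambda(e)]$.  We conclude that
  \[\sum_e w(e)^p\,[\lambda(e)]=0,\]
  where $e$ runs over the loops for which $\lambda(e)^p$ is conjugate to
  $\gamma$.

  Given any $g\in G$, apply this with $\gamma=g^p$.  The coefficient of $[g]$
  in the sum is the $p$th power of the coefficient of $[g]$ in $\tr(x)$.  So
  the latter is zero.
\end{proof}

\appendix
\section{Compressing the complex of walks}
\label{sec:compress}

Here we prove Proposition~\ref{prop:compress}.  The idea is that $K$ has only
exponentially many orbits of vertices, as a function of its dimension.  We map
it to a Hilbert space in such a way that every point is very close to a vertex.
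There are then too few vertices for the image to look $d$-dimensional at unit
scale, and we make this precise by iterating a map that contracts volume.

\subsection{A map to Hilbert space}

Let $\cH$ be the real Hilbert space of functions $\xi$ on $G\times\bbZ$ such
that $\xi(\gamma g,i+p)=\xi(g,i)$ and
\[\|\xi\|^2=\frac1p\sum_{i=0}^{p-1}\sum_{g\in G}\xi(g,i)^2<\infty.\]
The group $\Gamma$ acts on it isometrically, by
$([g',n]\xi)(g,i)=\xi((g')^{-1}g,i-n)$.  The map below uses exponential weights
in the manner of Besson, Courtois and Gallot~\cite{bcg}, and we estimate it by
Maurey's device of random rounding.

\begin{lem}\label{lem:hilbert}
  For each $\delta>0$ there are positive integers $W$ and $L$, depending only
  on $\delta$, $r$ and $N$, with the following property.  If $p\ge W$, there is
  an equivariant map $h\colon K\to\cH$, smooth on each cube, such that
  \begin{enumerate}
  \item every point of $h(K)$ is within $\delta$ of $h(y)$ for some $y\in Y$,
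    and
  \item for all $y,y'\in Y$, at most $L$ elements $g\in\Gamma_0$ satisfy
    $\|h(y)-h(gy')\|\le1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Give $G$ the left-invariant word metric defined by the labels, and put
  $\beta=\log(4r)$.  There are at most $(2r)^n$ elements of length $n$, so
  $\sum_ge^{-\beta\dist(g,1)}\le2$.  Choose $W$ with
  \[4\beta^2e^{4N\beta}N^3/W\le\delta^2.\]
  For $y\in Y$, and then for a point $t$ of the cube $(y,I)$, put
  \[\varphi_y(g,i)=\frac1W\sum_{l=i}^{i+W-1}\dist(g,y_l),\qquad
    \varphi_t=\varphi_y+\sum_{j\in I}t_j\,(\varphi_{R_jy}-\varphi_y).\]
  The operators $R_j$ for $j\in I$ change disjoint sets of the $y_l$,
  independently of one another.  So these formulas agree on common faces.  Put
  $u_t=e^{-\beta\varphi_t}$, and define $h$ by normalizing in $\ell^2(G)$ for
  each $i$:
  \[h(t)(-,i)=u_t(-,i)\,/\,\|u_t(-,i)\|_2 .\]
  The functions $\varphi_{R_jy}-\varphi_y$ are bounded, so $h$ is smooth on
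  each cube.  It is equivariant, and its values are nonnegative unit vectors.

  To prove (i), fix $t$ in $(y,I)$.  Let $v\in\{0,1\}^I$ be a random vertex of
  this cube, whose coordinates are independent with means $t_j$.  Fix $i$, and
  let $n_j$ count the $l\in[i,i+W-1]$ congruent modulo $p$ to one of
  $j+1,\dots,j+N-1$.  Then $n_j\le N$ since $W\le p$, and
  $\sum_{j\in I}n_j\le W$.  The operator $R_j$ moves each $y_l$ by at most
  $2N$, so
  \[|\varphi_{R_jy}(g,i)-\varphi_y(g,i)|\le2Nn_j/W.\]
  For each $g$, the random variable $Z=\varphi_v(g,i)-\varphi_t(g,i)$ is
  a sum of independent terms of mean zero, and therefore satisfies
  \[|Z|\le2N,\qquad
    \mathbb{E}Z^2\le\frac14\sum_{j\in I}(2Nn_j/W)^2\le N^3/W.\]
  Since $|e^{-\beta Z}-1|\le\beta e^{2N\beta}|Z|$, summing over $g$ gives
  \[\mathbb{E}\,\|u_v(-,i)-u_t(-,i)\|_2^2\le(\delta^2/4)\,\|u_t(-,i)\|_2^2.\]
  For nonzero vectors we have
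  $\big\|u'/\|u'\|-u/\|u\|\big\|\le2\|u'-u\|/\|u\|$.  Averaging over $i$, we
  get $\mathbb{E}\,\|h(v)-h(t)\|^2\le\delta^2$.  So some vertex $v$ has
  $\|h(v)-h(t)\|\le\delta$.

  To prove (ii), note that $|\varphi_y(g,i)-\dist(g,y_i)|\le W$.  So $u_y(-,i)$
  has $\ell^1$-norm at most $2e^{\beta W}$, and $\ell^2$-norm at least
  $u_y(y_i,i)\ge e^{-\beta W}$.  Consequently
  \[\sum_{g\in\Gamma_0}\langle h(y),h(gy')\rangle
    \le\frac1p\sum_{i=0}^{p-1}\|h(y)(-,i)\|_1\,\|h(y')(-,i)\|_1\le4e^{4\beta W}.\]
  All terms on the left are nonnegative, and unit vectors at distance at most
  $1$ have inner product at least $1/2$.  So $L=\lceil8e^{4\beta W}\rceil$ will
  do.
\end{proof}

\subsection{Choice of constants}

Choose $\delta\in(0,1/10]$ with $30\,\delta^2r^{10N}\le1/2$, and take $W$ and
$L$ from Lemma~\ref{lem:hilbert}.  None of these depends on $p$.  Put $M=Lr^p$.
Since $p<10N(m+1)$, we have $M(30\delta^2)^m\le Lr^{10N}2^{-m}$.  Hence, once
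$p$ exceeds a bound depending only on $r$ and $N$,
\begin{equation}\label{eq:constants}
  p\ge W,\qquad p>L,\qquad 2^m\delta\ge1,\qquad 20M(30\delta^2)^m\le\delta^2.
\end{equation}
We assume this from now on.

Let $\cV$ be the simplicial complex with vertex set $Y$ whose simplices are the
sets whose image under $h$ has diameter at most $1$.  There are at most $r^p$
orbits of $\Gamma_0$ in $Y$.  So by Lemma~\ref{lem:hilbert}(ii), for each $y$
there are at most $M$ elements $y'$ with $\|h(y)-h(y')\|\le1$.  In particular,
$\cV$ is locally finite, its simplices have at most $M$ vertices, and any ball
of radius $1/2$ in $\cH$ contains $h(y)$ for at most $M$ elements $y$.

\subsection{Contraction of volume}

The map $T$ in the next lemma is the \emph{mean shift} of statistics, and the
monotonicity that makes $U$ invariant is standard there~\cite{cm}.  The use of
volume contraction to bound dimension goes back to Douady and
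Oesterl\'e~\cite{do}.

\begin{lem}\label{lem:shift}
  There are a $\Gamma$-invariant set $U\subset\cH$ containing $h(K)$, and
  equivariant maps $\mu\colon U\to|\cV|$ and $T\colon U\to U$, such that
  \begin{enumerate}
  \item $T$ and the barycentric coordinates $\mu_y$ are smooth on a
    neighborhood of $U$,
  \item $\|D\mu_y\|\le2(m+1)/\delta$ on $U$ for every $y$, and
  \item at each point of $U$, the derivative $DT$ multiplies $d$-dimensional
    volumes by at most $1/2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose a smooth nonincreasing function $\omega$ with $\omega(s)=1$ for
  $s\le1/10$, $\omega(s)=0$ for $s\ge1/5$, and $|\omega'|\le20$.  For $s\ge0$
  put
  \[\rho(s)=(\delta^2+s)^{-m}\omega(s),\qquad\bar\rho(s)=\int_s^\infty\rho.\]
  Since $\rho$ is nonincreasing and vanishes beyond $1/5$, the function
  $\bar\rho$ is convex and $\bar\rho\le\rho$.  For $\xi\in\cH$ write
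  $s_y=\|\xi-h(y)\|^2$, and set
  \[\Phi(\xi)=\sum_y\bar\rho(s_y),\qquad\Psi(\xi)=\sum_y\rho(s_y),\qquad
    U=\{\xi:\Phi(\xi)\ge\bar\rho(\delta^2)\}.\]
  As $1/5<(1/2)^2$, near any point these sums have at most $M$ nonzero terms.
  By Lemma~\ref{lem:hilbert}(i), $U$ contains $h(K)$.  On $U$ we have,
  by~\eqref{eq:constants},
  \begin{equation}\label{eq:lower}
    \Psi\ge\Phi\ge\bar\rho(\delta^2)\ge\delta^2\rho(2\delta^2)
    =\delta^2(3\delta^2)^{-m}\ge20M\cdot10^m.
  \end{equation}
  On the open set where $\Psi>0$, define
  \[\mu_y(\xi)=\rho(s_y)/\Psi(\xi),\qquad T(\xi)=\sum_y\mu_y(\xi)\,h(y).\]
  These are smooth and equivariant.  If $\mu_y(\xi)>0$ then $h(y)$ is within
  $1/2$ of $\xi$.  Hence $\mu(\xi)\in|\cV|$ and $\|T\xi-\xi\|\le1/2$.  By
  convexity of $\bar\rho$,
  \[\Phi(T\xi)-\Phi(\xi)\ge\sum_y\rho(s_y)\big(\|\xi-h(y)\|^2-\|T\xi-h(y)\|^2\big)
    =\Psi(\xi)\,\|T\xi-\xi\|^2\ge0,\]
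  so $T$ maps $U$ into itself.

  For the derivatives, observe that
  \[(\delta^2+s)\,|\rho'(s)|=m\rho(s)+(\delta^2+s)^{1-m}|\omega'(s)|.\]
  The last term vanishes outside $[1/10,1/5]$ and is at most $20\cdot10^{m-1}$.
  So~\eqref{eq:lower} gives, on $U$,
  \begin{equation}\label{eq:key}
    \sum_y(\delta^2+s_y)\,|\rho'(s_y)|\le(m+\tfrac12)\,\Psi.
  \end{equation}
  The derivative of $\xi\mapsto\rho(s_y)$ has norm $2\sqrt{s_y}\,|\rho'(s_y)|$,
  and $2\sqrt{s}\le(\delta^2+s)/\delta$.  Hence these norms add up to at most
  $(m+1)\Psi/\delta$.  This bounds $\|D\Psi\|$ as well, and (ii) follows from
  the quotient rule.

  Differentiating the formula for $T$ gives
  \begin{gather*}
    DT(v)=S(v)-\frac{D\Psi(v)}{\Psi}\,(T\xi-\xi),\qquad\text{where}\\
    S(v)=\frac2\Psi\sum_y|\rho'(s_y)|\,\langle h(y)-\xi,v\rangle\,(h(y)-\xi).
  \end{gather*}
  The operator $S$ is positive semidefinite of finite rank, and
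  by~\eqref{eq:key} its trace is at most $2m+1$.  In particular
  \[\|DT\|\le2m+1+\frac{m+1}{2\delta}\le\frac{m+1}{\delta}\le4^m.\]
  Any $d$-plane has an orthonormal basis with $d-1$ of its vectors in the
  kernel of $D\Psi$, where $DT$ agrees with $S$.  So $DT$ multiplies its volume
  by at most $\|DT\|$ times the product of the $d-1=4m+2$ largest eigenvalues
  of $S$.  By the inequality of arithmetic and geometric means, this is at most
  \[4^m\left(\frac{2m+1}{4m+2}\right)^{4m+2}\le\frac12.\qedhere\]
\end{proof}

\subsection{Passage to a skeleton}

The last step is an elementary form of the Federer-Fleming principle that a map
of small $d$-dimensional volume can be pushed into a $(d-1)$-skeleton.

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
  Let $B$ be the $(d-1)$-skeleton of the barycentric subdivision of $\cV$.  The
  stabilizer of a simplex of $B$ fixes it pointwise, and preserves some simplex
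  of $\cV$.  By Lemma~\ref{lem:hilbert}(ii), it contains at most $L<p$ elements
  of $\Gamma_0$.  It remains to construct the map.

  Given $q\in|\cV|$, list its barycentric coordinates in decreasing order as
  $q_1\ge\dots\ge q_M\ge q_{M+1}=0$, and put $\tau_l=l(q_l-q_{l+1})$ for
  $1\le l\le M$.  These are continuous $\Gamma$-invariant functions with sum
  $1$.  Where $\tau_l>0$, let $v_l$ be the barycenter of the $l$ vertices with
  the largest coordinates; it is locally constant there.  Then
  $q=\sum_l\tau_lv_l$ is the expression for $q$ in the barycentric subdivision.

  Pull the $\tau_l$ and $v_l$ back to $K$ along $\mu\circ T^n\circ h$.  We
  claim that for large $n$ there is a point $a\in[0,1/(2M)]^M$ such that
  nowhere on $K$ are $d+1$ of the numbers $\tau_l-a_l$ equal.

  Fix distinct indices $l_0,\dots,l_d$, and consider the map
  \[(\tau_{l_1}-\tau_{l_0},\dots,\tau_{l_d}-\tau_{l_0})\colon K\to\bbR^d.\]
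  It is $\Gamma$-invariant, so its image is that of finitely many cubes.
  Divide each of these into countably many Borel sets, according to which
  coordinates $\mu_y\circ T^n\circ h$ are nonzero and how they are ordered.  On
  each set our map agrees with a smooth one, each of whose components is a sum
  of at most four terms $c\,\mu_y\circ T^n\circ h$ with $|c|\le M$.  So cubes
  of dimension less than $d$ have images of measure zero.  On a $d$-cube,
  Lemma~\ref{lem:shift} bounds the Jacobian of each of these smooth maps by
  $2^{-n}$ times a constant which depends neither on $n$ nor on the Borel set.
  By the area formula, the measure of the image tends to zero as $n\to\infty$.

  The numbers $\tau_{l_i}-a_{l_i}$ can all be equal somewhere only if
  $(a_{l_i}-a_{l_0})_{1\le i\le d}$ lies in this image.  That vector is a
  surjective linear function of $a$, so the measure of the set of such
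  $a\in[0,1/(2M)]^M$ also tends to zero.  There are finitely many choices of
  indices, and the claim follows.

  Fix such $n$ and $a$, and note that $M\ge2^p>d$.  Let $\zeta$ be the maximum
  of $0$ and the $(d+1)$st largest of the numbers $\tau_l-a_l$, and put
  \[\tau'_l=\max(0,\ \tau_l-a_l-\zeta).\]
  These are continuous invariant functions on $K$ with $\tau'_l\le\tau_l$, and
  at most $d$ of them are nonzero at any point.  They do not all vanish,
  because the largest of the $\tau_l-a_l$ is at least $1/(2M)$, and by the
  claim it exceeds the $(d+1)$st largest.  Therefore
  \[\sum_l\tau'_l\,v_l\Big/\sum_l\tau'_l\]
  is a continuous equivariant map from $K$ to $B$.
\end{proof}

\end{document}
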